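\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptions}{The Assumptions}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\mesh}{\operatorname{mesh}}
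\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Expans}{\textup{[\textbf{Expans}]}}
\newcommand{\Irred}{\textup{[\textbf{Irred}]}}
\newcommand{\Deg}{\textup{[\textbf{Deg}]}}

\begin{document}

\title[A short proof of asymptotic $h$-expansiveness]{A short proof of asymptotic $h$-expansiveness for coarse expanding conformal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Li and H.~Zheng proved that a metric coarse expanding conformal system is asymptotically $h$-expansive on its repellor. We give an elementary proof, under a page long, that counts the preimages of a finite set inside a Bowen ball. It needs no distortion estimates, and it shows that under the expansion axiom alone the tail entropy is at most the exponential growth rate of the local degrees of the iterates.

The same count yields short proofs of their criterion for $h$-expansiveness and of the pressure formula behind their level-$2$ large deviation principle.
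\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The topological tail entropy $h^*(g)$ of a continuous map $g$ of a compact metric space measures the complexity that remains among orbits which stay very close to each other. It was introduced by M.~Misiurewicz \cite{Mi73,Mi76}, following the work of R.~Bowen on $h$-expansive maps \cite{Bo72}. When $h^*(g)=0$, the map is called \emph{asymptotically $h$-expansive}, and every continuous potential then has an equilibrium state.

For $C^\infty$ maps of compact manifolds this property is due to J.~Buzzi \cite{Buz97}. Outside the smooth category, Z.~Li \cite{Li15} showed that an expanding Thurston map has it exactly when no critical point is periodic. Z.~Li and H.~Zheng \cite{LZ23} then proved it for the metric \emph{coarse expanding conformal (CXC) systems} of P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09}. These are branched coverings subject to three topological axioms, \Expans, \Irred, and \Deg, and to two metric axioms that control the distortion of roundness and of diameters. The proof in \cite{LZ23}, which is the only one known to us, relies on the metric axioms. The purpose of this paper is to replace it by a direct count.

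\subsection{Main results}
Let $f\colon(\fX_1,X)\to(\fX_0,X)$ be a finite branched covering with repellor $X$ (see Section~\ref{s:prelim}). Write $f_X\coloneqq f|_X$, and put
\begin{equation}\label{e:kappa}
D_n\coloneqq\max_{x\in X}\deg(f^n;x),\qquad \kappa(f)\coloneqq\inf_{n\in\N}\frac{\log D_n}{n}.
\end{equation}
Axiom \Deg\ makes the sequence $\{D_n\}$ bounded, so $\kappa(f)=0$ for every CXC system. The Assumptions mentioned below are listed in Section~\ref{s:assumptions}. Of the five axioms they include only \Expans.

\begin{thmx}[Asymptotic $h$-expansiveness]\label{t:A}
If $f$ satisfies the Assumptions, then
\[
h^*(f_X)\leq\kappa(f).
\]
In particular, $f_X$ is asymptotically $h$-expansive for every topological CXC system, and hence for every metric CXC system.
\end{thmx}

This contains the main theorem of \cite{LZ23}. The two lemmas that prove it also give the other three theorems of that paper.

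\begin{thmx}\label{t:B}
If $f$ satisfies the Assumptions and \Irred, then the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $X$ contains no branch point of $f$.
\item[\textup{(ii)}] $f_X$ is forward expansive.
\item[\textup{(iii)}] $f_X$ is $h$-expansive.
\end{enumerate}
\end{thmx}

\begin{thmx}[Existence of equilibrium states]\label{t:C}
If $f$ satisfies the Assumptions and $\kappa(f)=0$, then $f_X$ has an equilibrium state for every $\phi\in C(X)$. In particular, it has a measure of maximal entropy.
\end{thmx}

\begin{thmx}[Level-$2$ large deviation principle]\label{t:D}
Let $f$ be a metric CXC system whose branch set is finite and whose spaces $\fX_0$ and $\fX_1$ are strongly path-connected. Let $\phi\in C(X)$ be H\"older continuous, with unique equilibrium state $\mu_\phi$. Given points $x_n\in X$, $n\in\N$, let $\Omega_n$ be the probability measure on $\cP(X)$ proportional to
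\[
\sum_{y\in f^{-n}(x_n)}\deg(f^n;y)\,e^{S_n\phi(y)}\,\delta_{E_n(y)},
\qquad\text{where } E_n(y)\coloneqq\frac1n\sum_{i=0}^{n-1}\delta_{f^i(y)}.
\]
Put $I^\phi(\mu)\coloneqq P(f_X,\phi)-\int\phi\diff\mu-h_\mu(f_X)$ for $\mu\in\cM(X,f_X)$, and $I^\phi(\mu)\coloneqq+\infty$ for all other $\mu\in\cP(X)$. Then $\{\Omega_n\}$ satisfies a level-$2$ large deviation principle with rate function $I^\phi$, and $\Omega_n\to\delta_{\mu_\phi}$ in the weak$^*$ topology. Moreover, if $\fG\subseteq\cP(X)$ is open, convex, and meets $\cM(X,f_X)$, then
\[
\lim_{n\to\infty}\frac1n\log\Omega_n(\fG)=\lim_{n\to\infty}\frac1n\log\Omega_n(\overline\fG)=-\inf_{\fG}I^\phi=-\inf_{\overline\fG}I^\phi .
\]
\end{thmx}

We now compare the proofs. To prove Theorem~\ref{t:A}, one has to cover a Bowen ball of length $n$ and small radius by few Bowen balls of much smaller radius. In \cite{LZ23} this is done with connected pullbacks of open sets. The ball is first covered by pullbacks of a coarse level, which are counted by enclosing them in ``bouquets''. These pullbacks are then covered by pullbacks of a fine level, and the latter are compared with the dynamical refinement of a cover. The argument uses roundness estimates, local comparability, exponential upper and lower bounds on diameters, and a passage to an iterate for which the covers are nested.

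We count points instead, and we choose them at the fine level from the start. The $n$-th preimages of one finite set are $(n,\delta)$-spanning (Lemma~\ref{l:span}), and a Bowen ball contains few preimages of any point (Lemma~\ref{l:few}). The theorem follows by multiplying, and all the ingredients just listed drop out.

Several ideas are borrowed. Cutting an orbit into blocks of length $M$ and paying a bounded factor for each block comes from \cite{LZ23}, which builds on \cite{Li15}. Pulling back a finite set to get a spanning set is classical for expanding maps. The resulting estimate may be seen as a local form of M.~Hurley's bound for the topological entropy in terms of preimage entropies \cite{Hu95}. The horseshoe in the proof of Theorem~\ref{t:B} is a condensed version of a construction in \cite{LZ23}. Theorems~\ref{t:C} and~\ref{t:D} are deduced as in \cite{LZ23} from results of \cite{Mi76,Ki90,CRL11,DPTUZ21}, except that our proof of the pressure formula needs no coding tree. No result of \cite{LZ23} or \cite{Li15} is used.

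\subsection{Structure of the paper}
Sections~\ref{s:notation} to~\ref{s:assumptions} contain notation, definitions, and the standing hypotheses. Theorems~\ref{t:A} and~\ref{t:B} are proved in Section~\ref{s:h}, Theorem~\ref{t:C} in Section~\ref{s:eq}, and Theorem~\ref{t:D} in Section~\ref{s:ld}.

\section{Notation}\label{s:notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. A map is \emph{at most $k$-to-one on $A$} if each of its fibers meets $A$ in at most $k$ points.

Let $g$ be a continuous self-map of a compact metric space $X$, with distance $|x-y|$ and open balls $B(x,r)$. The \emph{Bowen balls} of $g$ are
\[
B_n(x,r)\coloneqq\bigl\{y\in X:|g^i(x)-g^i(y)|<r\text{ for }0\leq i<n\bigr\}.
\]
A set $F\subseteq X$ is \emph{$(n,r)$-spanning} if the balls $B_n(y,r)$, $y\in F$, cover $X$. For a finite cover $\xi$ of $X$, we denote by $\mesh\xi$ the largest diameter of a member, and by $\xi^n$ the cover by the sets $\bigcap_{i=0}^{n-1}g^{-i}(V_i)$ with $V_i\in\xi$.

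We write $C(X)$ for the real-valued continuous functions, $\cP(X)$ for the Borel probability measures with the weak$^*$ topology, and $\cM(X,g)$ for the invariant ones. Finally, $S_n\psi\coloneqq\sum_{i=0}^{n-1}\psi\circ g^i$.

\section{Preliminaries}\label{s:prelim}
The definitions in this section are those of \cite[Chapter~2]{HP09}.

\subsection{Finite branched covering maps}
Let $g$ be a continuous map between locally compact Hausdorff spaces, and suppose that its \emph{degree} $\deg(g)$, the supremum of the cardinalities of its fibers, is finite. The \emph{local degree} $\deg(g;x)$ is the least $k$ such that $g$ is at most $k$-to-one on some neighborhood of $x$. If it exceeds $1$, then $x$ is a \emph{branch point}.

The map $g$ is a \emph{finite branched covering} (FBC) map if two conditions hold. First, the local degrees along each fiber add up to $\deg(g)$. Second, each point $x$ and its image have compact neighborhoods $U$ and $V$ such that the local degrees along $U\cap g^{-1}(z)$ add up to $\deg(g;x)$ for all $z\in V$. FBC maps are open, closed, surjective, and proper \cite[Lemma~2.1.2]{HP09}, and their local degrees multiply under composition \cite[Section~2.1]{HP09}.

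\subsection{Topological and metric CXC systems}\label{ss:cxc}
Let $\fX_0$ and $\fX_1$ be locally compact, locally connected Hausdorff spaces with finitely many components, where $\fX_1$ is an open, relatively compact subset of $\fX_0$. Let $f\colon\fX_1\to\fX_0$ be an FBC map of degree $d\geq2$. Its \emph{repellor} $X\coloneqq\bigcap_{n\geq0}f^{-n}(\fX_1)$ is compact, and $f^{-1}(X)=X=f(X)$ \cite[Section~2.2]{HP09}. One requires that $f_X\colon X\to X$ also be an FBC map of degree $d$.

Let $\cU_0$ be a finite cover of $X$ by connected open subsets of $\fX_1$ that meet $X$. For $n\in\N_0$, let $\cU_{n+1}$ consist of the components of the sets $f^{-1}(U)$, $U\in\cU_n$. Then $f$ is a \emph{topological CXC system} if, for some such $\cU_0$, the following axioms hold.
\begin{itemize}
\item \Expans: Every finite cover of $X$ by open subsets of $\fX_0$ is refined by $\cU_n$ for all large $n$.
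\item \Irred: If $V\subseteq\fX_0$ is open and meets $X$, then $f^n(V)\supseteq X$ for some $n\in\N$.
\item \Deg: There is $p\in\N$ such that $f^k$ is at most $p$-to-one on each member of $\cU_{n+k}$, for all $n,k\in\N$.
\end{itemize}
A \emph{metric CXC system} is a topological one with a compatible metric on $\fX_0$ that satisfies two further distortion axioms \cite[Section~2.5]{HP09}. We shall not need their statements.

\section{The Assumptions}\label{s:assumptions}

\begin{assumptions}
The map $f$, its repellor $X$, and the covers $\cU_n$ are as in Subsection~\ref{ss:cxc}, and \Expans\ holds.
\end{assumptions}

These are in force from now on. Put $\cW_n\coloneqq\{U\cap X:U\in\cU_n\}$. By \Expans, applied to the covers $\{V,\fX_0\setminus\{x\}\}$ with $x\in V\cap X$, the members of the $\cW_n$ form a base of $X$. Each $\cW_n$ is finite, as we check below, so $X$ is metrizable. We fix a compatible metric on $X$, namely the given one in the case of a metric CXC system. From here on, balls and open sets are taken in $X$.

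The covers $\cW_n$ have the following properties.
\begin{enumerate}
\item[(W1)] $\cW_n$ is a finite cover of $X$ by nonempty open sets, and $f(W)\in\cW_n$ for each $W\in\cW_{n+1}$.
\item[(W2)] $\mesh\cW_n\to0$ as $n\to\infty$.
\item[(W3)] If $f^n(x)\in W\in\cW_l$, then some $W'\in\cW_{l+n}$ contains $x$ and satisfies $f^n(W')=W$.
\end{enumerate}
Indeed, for $U\in\cU_n$, a component of $f^{-1}(U)$ is open, and it is closed in $f^{-1}(U)$. Since $f$ is open and closed and $U$ is connected, this component maps onto $U$. In particular there are at most $d$ components. Together with $f^{-1}(X)=X$, this gives (W1) and (W3). Property (W2) is \Expans\ for covers whose traces on $X$ have small mesh.

\section{Asymptotic $h$-expansiveness}\label{s:h}

\subsection{Basic concepts}
Let $g$ be a continuous self-map of a compact metric space, and let $\xi$ and $\eta$ be finite open covers. Denote by $N(\xi|\eta)$ the least $k$ such that each member of $\eta$ can be covered by at most $k$ members of $\xi$.

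\begin{definition}[Misiurewicz \cite{Mi76}]
The \emph{conditional entropy} given $\eta$ and the \emph{tail entropy} of $g$ are
\[
h(g|\eta)\coloneqq\sup_\xi\lim_{n\to\infty}\frac1n\log N(\xi^n|\eta^n),
\qquad h^*(g)\coloneqq\inf_\eta h(g|\eta).
\]
The map is \emph{$h$-expansive} if $h(g|\eta)=0$ for some $\eta$, and \emph{asymptotically $h$-expansive} if $h^*(g)=0$.
\end{definition}

The limit exists by subadditivity. By monotonicity, the supremum and the infimum equal the limits along refining sequences of covers used in \cite{LZ23}. We call $g$ \emph{forward expansive} if there is $r>0$ such that $|g^i(x)-g^i(y)|<r$ for all $i\in\N_0$ only when $x=y$.

\subsection{Technical lemmas}

\begin{lemma}[A Bowen ball contains few preimages]\label{l:few}
Let $M\in\N$. If $\epsilon>0$ is small enough, then $f^n$ is at most $D_M^{\lceil n/M\rceil}$-to-one on $B_n(x,2\epsilon)$ for all $x\in X$ and $n\in\N$.
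\end{lemma}

\begin{proof}
By the definition of $D_M$, the compact space $X$ is covered by open sets on which $f^M$ is at most $D_M$-to-one. For small $\epsilon$, every ball of radius $2\epsilon$ lies in one of them.

Let $k\coloneqq\lceil n/M\rceil$ and $y\in B_n(x,2\epsilon)$. The point $f^n(y)$ determines $f^{kM}(y)$. For $j=k-1,\dots,0$ we have $jM<n$, so $f^{jM}(y)\in B(f^{jM}(x),2\epsilon)$. Hence there are at most $D_M$ choices for $f^{jM}(y)$ once $f^{(j+1)M}(y)$ is known. This leaves at most $D_M^k$ choices for $y$.
\end{proof}

\begin{lemma}[Preimages span]\label{l:span}
Let $\delta>0$, and choose $l$ such that $\mesh\cW_j<\delta$ for all $j\geq l$. If $Z\subseteq X$ meets every member of $\cW_l$, then $f^{-n}(Z)$ is $(n,\delta)$-spanning for all $n\in\N$.
\end{lemma}

\begin{proof}
Given $x\in X$, pick $W\in\cW_{l+n}$ containing $x$. The set $f^n(W)\in\cW_l$ meets $Z$, so $W$ contains a point $y\in f^{-n}(Z)$. For $0\leq i<n$, both $f^i(x)$ and $f^i(y)$ lie in $f^i(W)\in\cW_{l+n-i}$, which has diameter less than $\delta$. Thus $x\in B_n(y,\delta)$.
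\end{proof}

By (W1) and (W2), such an $l$ exists and $Z$ can be taken finite.

\subsection{Proofs of Theorems~\ref{t:A} and~\ref{t:B}}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Fix $M\in\N$, take $\epsilon$ from Lemma~\ref{l:few}, and let $\eta$ be a finite open cover with $\mesh\eta<\epsilon$. Let $\xi$ be any finite open cover. Choose $\delta\in(0,\epsilon)$ so that every ball of radius $\delta$ lies in a member of $\xi$, and take a finite set $Z$ for this $\delta$ from Lemma~\ref{l:span}.

Let $A\in\eta^n$ and $x\in A$, so that $A\subseteq B_n(x,\epsilon)$. The balls $B_n(y,\delta)$ with $y\in f^{-n}(Z)$ cover $X$, and each lies in a member of $\xi^n$. Those that meet $A$ have their centers in $B_n(x,2\epsilon)$. By Lemma~\ref{l:few}, there are at most $\card(Z)\,D_M^{\lceil n/M\rceil}$ such centers. Hence
\[
N(\xi^n|\eta^n)\leq\card(Z)\,D_M^{\lceil n/M\rceil}.
\]
Since $Z$ does not depend on $n$ and $\xi$ is arbitrary,
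\begin{equation}\label{e:main}
h^*(f_X)\leq h(f_X|\eta)\leq\frac{\log D_M}{M}.
\end{equation}
Taking the infimum over $M$ gives $h^*(f_X)\leq\kappa(f)$.

Under \Deg, each $x\in X$ lies in a member of $\cU_{M+1}$, which is a neighborhood of $x$ on which $f^M$ is at most $p$-to-one. So $D_M\leq p$ for all $M$, and $h^*(f_X)=0$.
\end{proof}

We turn to Theorem~\ref{t:B}. Since $f^{-1}(X)=X=f(X)$, axiom \Irred\ implies that
\begin{equation}\label{e:onto}
f^t(O)=X\quad\text{for each nonempty open $O\subseteq X$ and all sufficiently large $t$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:B}]
On $X$ we have $\deg(f_X;\cdot)\leq\deg(f;\cdot)$, and both sides add up to $d$ along each fiber, so they are equal. Thus (i) holds if and only if $D_1=1$, and if and only if $f_X$ is locally injective.

\smallskip
(i)$\Rightarrow$(iii): Take $M=1$ in \eqref{e:main}.

\smallskip
(ii)$\Rightarrow$(i): Distinct points with the same image are at distance at least the expansiveness constant, so $f_X$ is locally injective.

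\smallskip
(i)$\Rightarrow$(ii): By Lemma~\ref{l:few} with $M=1$, there is $\epsilon>0$ such that $f^n$ is injective on $B_n(x,\epsilon)$ for all $x$ and $n$. Choose $l$ with $\mesh\cW_j<\epsilon$ for $j\geq l$, and $r\in(0,\epsilon)$ such that every ball of radius $r$ lies in a member of $\cW_l$. Suppose that $|f^i(x)-f^i(y)|<r$ for all $i\in\N_0$. For each $n$, the points $f^n(x)$ and $f^n(y)$ lie in one member of $\cW_l$. By (W3), some member of $\cW_{l+n}$ contains both $x$ and a point $y'$ with $f^n(y')=f^n(y)$. Both $y$ and $y'$ lie in $B_n(x,\epsilon)$, so $y=y'$. Hence $|x-y|\leq\mesh\cW_{l+n}$ for all $n$, and $x=y$.

\smallskip
(iii)$\Rightarrow$(i): Let $c\in X$ be a branch point and $\eta$ a finite open cover. We show that $h(f_X|\eta)>0$. Choose $l$ such that $\cW_j$ refines $\eta$ for all $j\geq l$, and choose $U\in\cW_l$ containing $c$. Two distinct points of $U$ have the same image. Take open neighborhoods $A_1,A_2\subseteq U$ of these points with disjoint closures. As $f_X$ is open, $f(A_1)\cap f(A_2)$ contains a ball $B(o,2r)$.

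Take $t\in\N$ so large that $f^t(B(o,r))=X$ and $\mesh\cW_{l+t}<r$. Applying (W3) to a point of $B(o,r)\cap f^{-t}(c)$, we obtain $W\in\cW_{l+t}$ with $f^t(W)=U$ and $W\subseteq f(A_1)\cap f(A_2)$. Put $q\coloneqq t+1$ and $C_s\coloneqq A_s\cap f^{-1}(W)$ for $s=1,2$. Then
\[
f^q(C_s)=U\supseteq C_1\cup C_2 .
\]
So for each $(s_0,\dots,s_{k-1})\in\{1,2\}^k$ there is a point $x$ with $f^{jq}(x)\in C_{s_j}$ for $0\leq j<k$.

For $kq$ steps, the orbits of these $2^k$ points all run cyclically through the sets $U$, $W$, $f(W)$, \dots, $f^{t-1}(W)$, each of which lies in a member of $\eta$. Hence the points belong to one member of $\eta^{kq}$. On the other hand, if $\xi\coloneqq\{X\setminus\overline{A_1},\,X\setminus\overline{A_2}\}$, then no member of $\xi^{kq}$ contains two of them. Therefore $h(f_X|\eta)\geq(\log2)/q>0$.
\end{proof}

\section{Equilibrium states}\label{s:eq}

\subsection{Basic concepts}
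For $\psi\in C(X)$, let $Q_n(\psi,\delta)$ be the infimum of $\sum_{y\in F}e^{S_n\psi(y)}$ over the finite $(n,\delta)$-spanning sets $F$. The \emph{topological pressure} is given by
\begin{equation}\label{e:pressure}
P(f_X,\psi)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log Q_n(\psi,\delta)=\lim_{\delta\to0}\liminf_{n\to\infty}\frac1n\log Q_n(\psi,\delta).
\end{equation}
By the Variational Principle, it is the supremum of $h_\mu(f_X)+\int\psi\diff\mu$ over $\mu\in\cM(X,f_X)$, where $h_\mu$ is the measure-theoretic entropy. See \cite[Chapter~9]{Wa82} for both facts. An \emph{equilibrium state} for $\psi$ is a measure that attains this supremum. For $\psi=0$ it is a \emph{measure of maximal entropy}.

\subsection{Existence of equilibrium states}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Lemma~\ref{l:span} gives $Q_n(0,\delta)\leq\card(Z)\,d^n$, so $h_\mu(f_X)\leq\log d$ for all $\mu\in\cM(X,f_X)$. The entropy map $\mu\mapsto h_\mu$ of an asymptotically $h$-expansive map is upper semi-continuous \cite{Mi76}. By Theorem~\ref{t:A}, the function $\mu\mapsto h_\mu(f_X)+\int\phi\diff\mu$ is therefore upper semi-continuous on the compact set $\cM(X,f_X)$, and it attains its supremum.
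\end{proof}

\section{Level-$2$ large deviation principle and equidistribution}\label{s:ld}

\subsection{Level-$2$ large deviation principle}
Probability measures $\Omega_n$ on $\cP(X)$ satisfy a \emph{level-$2$ large deviation principle} with lower semi-continuous rate function $I\colon\cP(X)\to[0,+\infty]$ if
\[
\limsup_{n\to\infty}\frac1n\log\Omega_n(\fF)\leq-\inf_\fF I
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac1n\log\Omega_n(\fG)\geq-\inf_\fG I
\]
for all closed $\fF$ and all open $\fG$. A space is \emph{strongly path-connected} if the complement of every countable subset is path-connected. We quote two theorems, stated for our setting.

\begin{theorem}[Kifer \cite{Ki90}; Comman \& Rivera-Letelier {\cite[Theorem~C]{CRL11}}]\label{t:Kifer}
Suppose that $\mu\mapsto h_\mu(f_X)$ is finite and upper semi-continuous. Let $\phi\in C(X)$, let $H$ be a dense linear subspace of $C(X)$, and let $\Omega_n$ be Borel probability measures on $\cP(X)$. Assume that for each $\psi\in H$ the potential $\phi+\psi$ has a unique equilibrium state, and that
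\begin{equation}\label{e:Kifer}
\lim_{n\to\infty}\frac1n\log\int\exp\Bigl(n\int\psi\diff\mu\Bigr)\diff\Omega_n(\mu)=P(f_X,\phi+\psi)-P(f_X,\phi).
\end{equation}
Then all the conclusions of Theorem~\ref{t:D} hold for $\{\Omega_n\}$.
\end{theorem}

\begin{theorem}[Das, Przytycki, Tiozzo, Urba\'nski \& Zdunik {\cite[Theorem~1.1]{DPTUZ21}}]\label{t:unique}
Let $f$ satisfy the Assumptions and \Irred. Suppose that $\fX_0$ and $\fX_1$ are strongly path-connected, that $f$ has finitely many branch points and none is periodic, and that $\mesh\cW_n$ decays exponentially. Then each H\"older continuous potential on $X$ has a unique equilibrium state.
\end{theorem}

The authors of \cite{DPTUZ21} also require that $X$ not be a single point. This holds here because $\deg(f_X)\geq2$.

\subsection{Proof of Theorem~\ref{t:D}}
Fix points $x_n\in X$, and for $\psi\in C(X)$ put
\[
\cS_n(\psi)\coloneqq\sum_{y\in f^{-n}(x_n)}\deg(f^n;y)\,e^{S_n\psi(y)}.
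\]

\begin{prop}\label{p:pressure}
If $f$ satisfies the Assumptions and \Irred, and $\kappa(f)=0$, then $\frac1n\log\cS_n(\psi)\to P(f_X,\psi)$ for every $\psi\in C(X)$.
\end{prop}

\begin{proof}
Given $\delta>0$, take $l$ as in Lemma~\ref{l:span}. By \eqref{e:onto}, there is $t$ such that $f^t(W)=X$ for all $W\in\cW_l$. Then $f^{-t}(x_n)$ meets every member of $\cW_l$, so $f^{-n}(x_n)$ is $(n-t,\delta)$-spanning for $n>t$. Hence
\[
\cS_n(\psi)\geq e^{-t\|\psi\|_\infty}\,Q_{n-t}(\psi,\delta),
\]
and \eqref{e:pressure} gives $\liminf\frac1n\log\cS_n(\psi)\geq P(f_X,\psi)$.

For the upper bound, fix $M$ and let $\epsilon$ be as in Lemma~\ref{l:few}. Let $\omega$ be the modulus of continuity of $\psi$. Each ball $B_n(x,\epsilon)$ contains at most $D_M^{\lceil n/M\rceil}$ points $y\in f^{-n}(x_n)$, and these satisfy $\deg(f^n;y)\leq D_n$ and $S_n\psi(y)\leq S_n\psi(x)+n\omega(\epsilon)$. Summing over $x$ in an $(n,\epsilon)$-spanning set and taking the infimum, we get
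\[
\cS_n(\psi)\leq D_n\,D_M^{\lceil n/M\rceil}\,e^{n\omega(\epsilon)}\,Q_n(\psi,\epsilon).
\]
Since $D_{m+n}\leq D_mD_n$, we have $\frac1n\log D_n\to\kappa(f)=0$. Letting $n\to\infty$, then $\epsilon\to0$, and then $M\to\infty$, we obtain $\limsup\frac1n\log\cS_n(\psi)\leq P(f_X,\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
We apply Theorem~\ref{t:Kifer} with $H$ the space of Lipschitz functions, which is dense in $C(X)$ by the Stone--Weierstrass theorem. The entropy map is finite and upper semi-continuous by the proof of Theorem~\ref{t:C}.

For a metric CXC system, $\mesh\cW_n$ decays exponentially \cite[Section~2.6]{HP09}. A branch point of period $q$ would lie in $X$ and give $D_{kq}\geq2^k$ for all $k$, contrary to \Deg. So Theorem~\ref{t:unique} applies to $\phi+\psi$ for each $\psi\in H$.

Finally, the integral against $\Omega_n$ in \eqref{e:Kifer} equals $\cS_n(\phi+\psi)/\cS_n(\phi)$. Thus \eqref{e:Kifer} follows from Proposition~\ref{p:pressure}.
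\end{proof}

\begin{remark}
Suppose that $f$ has finitely many branch points and none is periodic. An orbit then visits each of them at most once, so $\{D_n\}$ is bounded and $\kappa(f)=0$. The proof above therefore gives Theorem~\ref{t:D} under the hypotheses of Theorem~\ref{t:unique}, which do not include \Deg.
\end{remark}

As in \cite{LZ23}, equidistribution of iterated preimages follows.

\begin{cor}[Equidistribution]
In the setting of Theorem~\ref{t:D}, the measures
\[
\nu_n\coloneqq\frac1{\cS_n(\phi)}\sum_{y\in f^{-n}(x_n)}\deg(f^n;y)\,e^{S_n\phi(y)}\,E_n(y)
\]
converge to $\mu_\phi$ in the weak$^*$ topology.
\end{cor}

\begin{proof}
For $\psi\in C(X)$, the function $\mu\mapsto\int\psi\diff\mu$ is continuous on $\cP(X)$, and its integral against $\Omega_n$ is $\int\psi\diff\nu_n$. Since $\Omega_n\to\delta_{\mu_\phi}$, this tends to $\int\psi\diff\mu_\phi$.
\end{proof}

\end{document}
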